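\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}

\begin{document}
\title{Algebroid Transcendents of the Degenerate Third Painlev\'e Equation and of the Radial Toda System Have No Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $K$ be $\Q$ or an imaginary quadratic field. For the degenerate third Painlev\'e equation with vanishing formal monodromy parameter, we prove that a transcendental solution whose Cauchy data at one regular point lie in $K$ is never algebroid. If such a solution behaves like $c\tau^{1-4\rho}$ at the origin, then $\rho^2\notin K$. Corresponding theorems are proved for the radial periodic Toda system of every rank. They follow from a complete description of the Hill determinants over $K$, with quasi-polynomial diagonal, that vanish. The same description shows that the characteristic exponents of Mathieu's equation with rational parameters are irrational, and that the Painlev\'e function of the Ising model and its derivative are never both rational at a rational point.
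\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the arithmetic of the degenerate third Painlev\'e equation,
\begin{equation}\label{eq:dp3}
u''(\tau)=\frac{(u'(\tau))^2}{u(\tau)}-\frac{u'(\tau)}{\tau}+\frac1\tau\left(-8\varepsilon(u(\tau))^2+2ab\right)+\frac{b^2}{u(\tau)},
\qquad\varepsilon=\pm1,\quad b\neq0,
\end{equation}
for $a=0$, and of its higher-rank analogue, the radial periodic Toda system. Throughout, $K$ denotes either $\Q$ or an imaginary quadratic field.

Kitaev and Vartanian \cite{KV23} showed that the algebroid solutions of \eqref{eq:dp3} with $a=0$ are those that behave like $c\tau^{1-4\rho}$ as $\tau\to0$, with $\rho$ rational and $0<\rho<1/2$. Their main example, $\rho=1/6$, corresponds to the solution, holomorphic at $r=0$, of
\begin{equation}\label{eq:H}
\left(\frac{rH'(r)}{H(r)}\right)'=H(r)-\frac1{(H(r))^2},
\end{equation}
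which arises in the theory of affine spheres \cite{BE}. The monodromy data of these solutions are explicit functions of $c$. Usually, however, a solution is specified by Cauchy data at a regular point, and then no closed formula is available, even for $\rho$. Can one decide from such data whether the solution is algebroid?

We answer this question for all data in $K$: \emph{the solution is algebroid only if it is algebraic}, that is, only if $8\varepsilon u^3=b^2\tau$. Equivalently, algebroid transcendents avoid all $K$-rational regular points. For example, if $H(0)^3\neq1$, then there is no $r\neq0$ for which $r$, $H(r)\neq0$ and $H'(r)$ are all rational. This is an analogue, for Painlev\'e transcendents, of Lambert's theorem on the irrationality of $\tan r$.

Let us place the result among earlier work. The connection problem for \eqref{eq:dp3} was solved in \cite{KV04}. For the radial Toda system we refer to \cite{GIKMO1,GIKMO2,GGH}. Much is known about the transcendence of Painlev\'e solutions as \emph{functions}; see \cite{NP,FN}. Their Taylor coefficients and their reductions modulo primes are studied in \cite{Kit19,KV23,LL,JR}. Far less is known about their \emph{values}. Siegel's method \cite{Siegel} covers solutions that are ratios of $E$-functions. The Schneider--Lang theorem \cite{Lang} bounds the number of points at which a meromorphic solution of finite order has data in a given number field, but it does not exclude any given point. We know of no earlier irrationality theorem for the branching exponents of Painlev\'e transcendents.

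The paper is arranged as follows.

Section~\ref{sec:rat} contains an arithmetic lemma. A solution of a first-order linear recurrence with polynomial coefficients over a number field is an exponential polynomial, provided that all its conjugates grow at most exponentially. The proof uses Hankel determinants, in the tradition of Borel and Dwork \cite{Dwork}. Congruences modulo many primes were used for a similar purpose by Perelli and Zannier \cite{PZ}.

Section~\ref{sec:hill} is the core of the paper. A Hill determinant vanishes when two continued fractions, one running to the right and one to the left, have matching values. Legendre's criterion shows that each of these values is irrational, which does not prevent them from matching. We observe instead that a match makes the symmetric sections of the determinant grow only exponentially, although in general they grow like a power of $n!$. The lemma of Section~\ref{sec:rat} then converts the numerical coincidence into an identity between continued fractions over $\C(x)$, and such identities can be classified. The outcome is Theorem~\ref{th:hill}: over $K$, the determinant vanishes only when an obvious symmetry forces it to.

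In Section~\ref{sec:toda}, Flaschka's Lax pair \cite{Fl} is used to identify the exponents of a solution of the radial Toda system with zeros of a Hill determinant. This gives Theorems~\ref{th:exp} and \ref{th:alg}, which hold in every rank. Section~\ref{sec:appl} treats equation \eqref{eq:dp3} (Theorem~\ref{th:dp3}), the Ising model, and Mathieu's equation.

Appendix~\ref{app} concerns arithmetic at the branch point itself. There we prove the assertions on positivity and content in Conjecture~2.1 of \cite{KV23}.

Three things are not proved here: transcendence, as opposed to irrationality (see Remark~\ref{rem:limits}); any statement for $a\neq0$; and the irreducibility assertion in Conjecture~2.1 of \cite{KV23}.

\section{A Rationality Criterion}\label{sec:rat}
\begin{lemma}\label{lem:rat}
Let $F\subset\C$ be a number field and $M(x)$ an $s\times s$ matrix over $F[x]$. Let $w_0,w_1,\ldots\in F^s$ be nonzero vectors with $w_{k+1}=M(k)w_k$. Suppose that there is $C>1$ such that $\|\sigma w_k\|\leqslant C^{k+1}$ for all $k$ and all embeddings $\sigma:F\to\C$. Then there exist $\gamma\in\C\setminus\{0\}$ and a nonzero vector $P\in\C[x]^s$ such that
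\begin{equation}\label{eq:polysol}
\gamma P(x+1)=M(x)P(x).
\end{equation}
\end{lemma}
\begin{proof}
Replace $M$ by $gM$ and $w_k$ by $g^{k+1}w_k$, for a suitable positive integer $g$. We may then assume that $M$ and $w_0$ are defined over the ring of integers $\mathcal O$ of $F$.

\textbf{(1) Congruences.} To a row vector $R\in\mathcal O[x]^s$ attach the sequence $k\mapsto R(k)w_k$. The shift $E$ of sequences is induced by the map $(ER)(x)=R(x+1)M(x)$. Fix a prime $p$, and put
\[
M_p(x)=M(x+p-1)\cdots M(x),\qquad\chi(x,X)=\det(X-M_p(x)),\qquad y=x^p-x .
\]
Modulo $p$, the product $M_p(x+1)$ is a cyclic rearrangement of the product $M_p(x)$. Hence $\chi(x+1,X)\equiv\chi(x,X)\pmod p$. Thus $\chi(x,X)-\chi(0,X)$ vanishes modulo $p$ at $x=0,\ldots,p-1$. The differences of these points are units modulo $p$, so the coefficients of $\chi(x,X)-\chi(0,X)$ lie in the ideal $(p,y)$.

Let $\Theta=\chi(0,E^p)$. This is a monic polynomial in $E$ of degree $sp$, with coefficients in $\mathcal O$. Since $E^{ip}R\equiv RM_p^i\pmod p$, the Cayley--Hamilton theorem gives
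\[
\Theta R\equiv R\,\chi(0,M_p(x))\equiv R\,\chi(x,M_p(x))=0\pmod{(p,y)} .
\]
Let $I_j\subset\mathcal O[x]$ be the ideal generated by the elements $p^ly^m$ with $2l+m\geqslant j$. Then $I_1=(p,y)$ and $I_1I_j\subset I_{j+1}$. The substitution $x\to x+p$ changes every polynomial, and in particular $y$, by a multiple of $p$. Therefore $f(x+p)-f(x)\in I_{j+1}$ for $f\in I_j$. It follows that $\Theta(fR)\equiv f\,\Theta R\equiv0\pmod{I_{j+1}}$ for $f\in I_j$. By induction, the entries of $\Theta^jR$ lie in $I_j$.

At integer points $y$ is divisible by $p$. Hence, if $v=(v_k)$ is any component of the sequence $(w_k)$, then
\begin{equation}\label{eq:cong}
(\Theta^jv)_k\in p^{\lceil j/2\rceil}\mathcal O,\qquad j,k\geqslant0 .
\end{equation}

\textbf{(2) Hankel determinants.} Let $\mathcal H_n=\det(v_{i+l})_{0\leqslant i,l<n}$. Its $i$th row consists of the first $n$ terms of $E^iv$. Replace that row by the first $n$ terms of $E^{i-jsp}\Theta^jv$, where $j=\lfloor i/(sp)\rfloor$. This is a unitriangular transformation. By \eqref{eq:cong}, $\mathcal H_n$ is therefore divisible by $p^e$, where
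\[
e\geqslant\frac12\sum_{i<n}\left\lfloor\frac i{sp}\right\rfloor\geqslant\frac{n^2}{4sp}-n .
\]
On the other hand, $|\sigma\mathcal H_n|\leqslant n!\,C^{n^2}$ for every $\sigma$. If $\mathcal H_n\neq0$, then taking the norm to $\Q$ gives, for any $p_0$,
\[
\frac{n^2}{4s}\sum_{p\leqslant p_0}\frac{\ln p}p-n\sum_{p\leqslant p_0}\ln p\leqslant n^2\ln C+\ln n! .
\]
The series $\sum(\ln p)/p$ diverges, so we can fix $p_0$ for which the first sum exceeds $4s\ln C$. The inequality then fails for all large $n$. Hence $\mathcal H_n=0$ for all large $n$, and, by Kronecker's theorem, $\sum v_kz^k$ is a rational function.

\textbf{(3) Conclusion.} For large $k$ we now have $w_k=\sum_j\gamma_j^kP_j(k)$, with distinct nonzero $\gamma_j$ and polynomial vectors $P_j$ that are not all zero. The sequences $k^i\gamma_j^k$ are linearly independent. Substitution into the recurrence therefore shows that each pair $(\gamma_j,P_j)$ satisfies \eqref{eq:polysol}.
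\end{proof}

\section{Hill Determinants}\label{sec:hill}
Fix integers $N,d\geqslant1$. We consider pairs $(h,\alpha)$ of complex sequences, indexed by $n\in\Z$, such that
\begin{equation}\label{eq:pair}
\alpha_{n+N}=\alpha_n\neq0,\qquad h_n=f_n(n),\qquad f_{n+N}=f_n,
\end{equation}
where the $f_n$ are monic polynomials of degree $d$. Subsection~\ref{sub:growth} is analytic, Subsection~\ref{sub:formal} is algebraic, and Subsection~\ref{sub:vanish} combines the two with Lemma~\ref{lem:rat}.

\subsection{Growth of the Continuants}\label{sub:growth}
Let $D_{m,n}$ be the tridiagonal determinant with diagonal $h_m,\ldots,h_n$, superdiagonal $-1,\ldots,-1$, and subdiagonal $-\alpha_m,\ldots,-\alpha_{n-1}$. Put $D_{n+1,n}=1$ and $D_{n+2,n}=0$. Then
\begin{equation}\label{eq:split}
D_{m,n}=D_{m,l}D_{l+1,n}-\alpha_lD_{m,l-1}D_{l+2,n},\qquad m\leqslant l<n,
\end{equation}
and
\begin{equation}\label{eq:T}
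T_n\cdots T_m=\begin{pmatrix}D_{m,n}&-\alpha_{m-1}D_{m+1,n}\\D_{m,n-1}&-\alpha_{m-1}D_{m+1,n-1}\end{pmatrix},
\qquad T_n:=\begin{pmatrix}h_n&-\alpha_{n-1}\\1&0\end{pmatrix}.
\end{equation}
Below, $C$ denotes various constants.

Choose $L\geqslant1$ such that $|h_k|\geqslant2+2\max|\alpha_n|$ for $|k|\geqslant L$. By induction, $|D_{L,k}/D_{L,k-1}|\geqslant|h_k|/2$, and then $D_{L,k}/D_{L,k-1}=h_k(1+O(k^{-2d}))$. Thus $D_{L,n}/(h_L\cdots h_n)$ has a finite nonzero limit. In particular, for large $n$,
\begin{equation}\label{eq:size}
C^{-n}(n!)^d\leqslant|D_{L,n}|\leqslant C^n(n!)^d .
\end{equation}
Put $\xi_n=D_{L+1,n}/D_{L,n}$. Taking determinants in \eqref{eq:T} gives
\[
\xi_n-\xi_{n-1}=\frac{\alpha_L\cdots\alpha_{n-1}}{D_{L,n}D_{L,n-1}} .
\]
Hence $\xi_n$ has a limit $\xi$, and
\begin{equation}\label{eq:speed}
|\xi_n-\xi|\leqslant C^n(n!)^{-2d}.
\end{equation}
The same statements hold for $D_{-l,-L}$ and for $\xi'_l=D_{-l,-L-1}/D_{-l,-L}\to\xi'$. By \eqref{eq:T},
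\begin{equation}\label{eq:Phi}
\begin{gathered}
D_{-l,n}=D_{L,n}\,D_{-l,-L}\,\Phi(\xi_n,\xi'_l),\\
\Phi(X,Y):=(1,\,-\alpha_{L-1}X)\,T_{L-1}\cdots T_{1-L}\,(1,\,Y)^T .
\end{gathered}
\end{equation}

\begin{definition}\label{def:hill}
The Hill determinant of $(h,\alpha)$ vanishes if $\Phi(\xi,\xi')=0$. Equivalently, $D_{-l,n}=o(|h_{-l}\cdots h_{-L}\,h_L\cdots h_n|)$ as $l,n\to\infty$.
\end{definition}
The second form shows that this property depends neither on $L$ nor on a shift of the index. Since the limit $\Phi(\xi,\xi')$ always exists, it suffices to check the property for $l=n$.

\begin{lemma}\label{lem:growth}
If the Hill determinant vanishes, then $|D_{-l,n}|\leqslant C^n$ for all large $n$ and $|l-n|\leqslant2$.
\end{lemma}
\begin{proof}
The function $\Phi$ is a polynomial, and $\Phi(\xi,\xi')=0$. By \eqref{eq:size}--\eqref{eq:Phi},
\[
|D_{-l,n}|\leqslant C^n(n!\,l!)^d\big((n!)^{-2d}+(l!)^{-2d}\big).
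\]
For $|l-n|\leqslant2$ the right-hand side is at most exponential in $n$.
\end{proof}

\begin{remark}\label{rem:hill}
We shall need Hill's classical criterion \cite{WW}. Suppose that the recurrence $\psi_{n+1}=h_n\psi_n-\alpha_{n-1}\psi_{n-1}$ has a nonzero solution that grows at most exponentially as $n\to\pm\infty$. Then the Hill determinant vanishes. Indeed, fix $j$ with $\psi_j\neq0$. Cramer's rule gives
\[
D_{-n,n}\psi_j=\psi_{n+1}D_{-n,j-1}+\alpha_{-n-1}\cdots\alpha_{j-1}\,\psi_{-n-1}D_{j+1,n}=O\big(C^n(n!)^d\big).
\]
\hfill$\blacksquare$
\end{remark}

\subsection{Continued Fractions over $\C(x)$}\label{sub:formal}
Define the polynomials $h_n^\pm(x)=f_n(n\pm Nx)$. Let $T_n^\pm(x)$ and $D^\pm_{m,n}(x)$ be obtained from $T_n$ and $D_{m,n}$ by replacing $h$ with $h^\pm$. Then $T_n^\pm(x+1)=T^\pm_{n\pm N}(x)$ and $T_n^\pm(0)=T_n$. Put
\[
A(x)=T_N^+(x)\cdots T_1^+(x),\qquad B(x)=T_0^-(x)\cdots T_{1-N}^-(x),\qquad\kappa=(-1)^d .
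\]
The determinants of $A$ and $B$ are nonzero constants. In the field $\C((1/x))$ we have the convergent continued fractions
\begin{align*}
\theta_j&=h_j^+-\cfrac{\alpha_j}{h_{j+1}^+-\cfrac{\alpha_{j+1}}{\ddots}}=\lim_{n\to+\infty}\frac{D^+_{j,n}}{D^+_{j+1,n}},\\
\theta_i'&=h_i^--\cfrac{\alpha_{i-1}}{h_{i-1}^--\cfrac{\alpha_{i-2}}{\ddots}}=\lim_{m\to-\infty}\frac{D^-_{m,i}}{D^-_{m,i-1}} .
\end{align*}
After their terms are rescaled by constants, these become infinite regular continued fractions. Therefore none of them belongs to $\C(x)$. Moreover, the complete quotients of $\theta_1$ are constant multiples of $\theta_1,\theta_2,\ldots$, and those of $\theta_0'$ are constant multiples of $\theta_0',\theta_{-1}',\ldots$.

We use Serret's theorem in its version for power series \cite{Schmidt}: \emph{if two elements of $\C((1/x))\setminus\C(x)$ are related by a fractional-linear transformation with matrix in $GL_2(\C[x])$, then some complete quotient of the first is a constant multiple of some complete quotient of the second.}

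\begin{proposition}\label{prop:formal}
Let $\gamma\neq0$, and let $P$ be a nonzero $2\times2$ matrix over $\C[x]$.
\begin{enumerate}
\item[\rm(i)] If $\gamma P(x+1)=A(x)P(x)B(x)$, then there is $m\in\Z$ such that
\begin{equation}\label{eq:refl}
h_{m-n}=\kappa h_n,\qquad\alpha_{m-1-n}=\alpha_n\qquad\text{for all }n\in\Z .
\end{equation}
\item[\rm(ii)] If $P$ is symmetric, then $\gamma P(x+1)\neq A(x)P(x)A(x)^T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Under either functional equation, $\det P(x+1)$ is a constant multiple of $\det P(x)$. Hence $\det P$ is a constant.

(i) Iterate the equation $k$ times and put $n=kN$. By \eqref{eq:T},
\[
\gamma^kP_{11}(x+k)=(D^+_{1,n},\,-\alpha_0D^+_{2,n})\,P(x)\,(D^-_{1-n,0},\,D^-_{1-n,-1})^T .
\]
The degree of the left-hand side is bounded independently of $k$. Divide by $D^+_{2,n}D^-_{1-n,-1}$, which has degree $2(n-1)d$, and let $k\to\infty$ in $\C((1/x))$. We obtain
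\begin{equation}\label{eq:bil}
(\theta_1,\,-\alpha_0)\,P\,(\theta_0',\,1)^T=0 .
\end{equation}
If $\det P=0$, then $P$ is the product of a column and a row over $\C(x)$. In that case \eqref{eq:bil} forces $\theta_1$ or $\theta_0'$ to lie in $\C(x)$, which is impossible. So $P\in GL_2(\C[x])$, and Serret's theorem gives $\theta_i'=c\,\theta_j$ for some $i\leqslant0<j$ and some constant $c$.

Comparing polynomial parts, we find $h_i^-=c\,h_j^+$. The leading coefficients are $(-N)^d$ and $N^d$, so $c=\kappa$. Comparing the remaining parts, we find $\theta'_{i-1}=\kappa(\alpha_{i-1}/\alpha_j)\theta_{j+1}$. The same argument with leading coefficients now gives $\alpha_{i-1}=\alpha_j$. By induction,
\[
h^-_{i-l}(x)=\kappa h^+_{j+l}(x),\qquad\alpha_{i-l-1}=\alpha_{j+l},\qquad l\geqslant0 .
\]
Giving $x$ arbitrary integer values, we obtain \eqref{eq:refl} with $m=i+j$.

(ii) If equality held, the limit that led to \eqref{eq:bil} would give
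\[
P_{11}\theta_1^2-2\alpha_0P_{12}\theta_1+\alpha_0^2P_{22}=0 .
\]
The discriminant of this nontrivial equation is the constant $-4\alpha_0^2\det P$, which is a square in $\C$. Thus $\theta_1\in\C(x)$, a contradiction.
\end{proof}

\subsection{The Vanishing Theorem}\label{sub:vanish}
\begin{theorem}\label{th:hill}
Let the $\alpha_n$ and the coefficients of the $f_n$ in \eqref{eq:pair} lie in a number field $F\subset\C$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] the Hill determinant of $(\sigma h,\sigma\alpha)$ vanishes for every embedding $\sigma:F\to\C$;
\item[\rm(b)] $d$ is odd, and there is $n_0\in\Z$ such that $h_{n_0-n}=-h_{n_0+n}$ and $\alpha_{n_0-1-n}=\alpha_{n_0+n}$ for all $n\in\Z$.
\end{enumerate}
For $F=K$, condition {\rm(a)} means simply that the Hill determinant of $(h,\alpha)$ vanishes.
\end{theorem}
\begin{proof}
The last sentence holds because Definition~\ref{def:hill} is invariant under complex conjugation. If (b) holds, then $D_{n_0-n,n_0+n}$ equals its own negative and is therefore zero. This gives (a).

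Assume (a). The invertible matrices $W_k=T_{kN}\cdots T_{1-kN}$, with $W_0=I$, satisfy
\[
W_{k+1}=A(k)W_kB(k).
\]
By \eqref{eq:T} and Lemma~\ref{lem:growth}, all their conjugates grow at most exponentially. Apply Lemma~\ref{lem:rat} with $s=4$, and then Proposition~\ref{prop:formal}(i). We obtain the symmetry \eqref{eq:refl}. After a shift of the index we may assume that $m\in\{0,1\}$. The case $m=0$, $\kappa=-1$ is (b), so it remains to exclude the other cases.

By \eqref{eq:refl}, $D_{m-l,m-k}=\kappa^{l-k+1}D_{k,l}$. Put $\mathbf d_n=(D_{1,n},D_{2,n})$. Then \eqref{eq:split} gives, for $l,n\geqslant2$,
\begin{equation}\label{eq:form}
D_{m-l,n}=\kappa^l\,\mathbf d_n\,S\,\mathbf d_l^T,
\end{equation}
where
\[
S=\begin{pmatrix}1&0\\0&-\kappa\alpha_0\end{pmatrix}\quad\text{if }m=1,\qquad
S=\begin{pmatrix}h_0&-\alpha_0\\-\alpha_0&0\end{pmatrix}\quad\text{if }m=0,\ \kappa=1 .
\]
In both cases $S$ is symmetric and nonzero. Let
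\[
U_k=T_{kN}\cdots T_1\,\mathrm{diag}(1,-1/\alpha_0),\qquad Z_k=U_kSU_k^T .
\]
For $k\geqslant1$ the rows of $U_k$ are $\mathbf d_{kN}$ and $\mathbf d_{kN-1}$. By \eqref{eq:form} and Lemma~\ref{lem:growth}, all conjugates of the nonzero symmetric matrices $Z_k$ grow at most exponentially. They satisfy $Z_{k+1}=A(k)Z_kA(k)^T$. Lemma~\ref{lem:rat}, applied in the three-dimensional space of symmetric matrices, now contradicts Proposition~\ref{prop:formal}(ii).
\end{proof}

\section{The Radial Toda System}\label{sec:toda}
Put $\delta=r\,\md/\md r$. We write the radial Toda system of period $N\geqslant2$ as
\begin{equation}\label{eq:toda}
\delta\alpha_n=\alpha_n(1+\beta_{n+1}-\beta_n),\qquad\delta\beta_n=\alpha_n-\alpha_{n-1},
\end{equation}
where $\alpha_n$ and $\beta_n$ are $N$-periodic in $n$, and $\beta_1+\dots+\beta_N=0$. The substitution $\alpha_n=-r\me^{q_{n+1}-q_n}$, $\beta_n=\delta q_n$ leads to the familiar form
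\[
(rq_n')'=\me^{q_n-q_{n-1}}-\me^{q_{n+1}-q_n}.
\]

A point $r_0\neq0$ is \emph{regular} if the solution is holomorphic there and all $\alpha_n(r_0)\neq0$. The \emph{Cauchy data} at $r_0$ are the numbers $\alpha_n(r_0)$ and $\beta_n(r_0)$. The solutions $\alpha_n=cr$, $\beta_n=0$ are called \emph{trivial}. An integer $l$ is a \emph{centre} of the solution if
\begin{equation}\label{eq:centre}
\beta_{l-n}=-\beta_{l+n},\qquad\alpha_{l-1-n}=\alpha_{l+n}\qquad\text{for all }n\in\Z .
\end{equation}
This reflection is a symmetry of \eqref{eq:toda}. Hence \eqref{eq:centre} holds identically as soon as it holds at one regular point.

\begin{definition}
A number $\lambda\in\C$ is an exponent of a solution of \eqref{eq:toda} if the Hill determinant of $(h,\alpha)$ vanishes for $h_n=n+\beta_n-\lambda$.
\end{definition}

\begin{proposition}\label{prop:exp}
The set of exponents does not depend on the regular point. It is invariant under $\lambda\to\lambda+N$, and also under $\lambda\to-\lambda$ if $0$ is a centre. Suppose that $\alpha_n\to0$ and $\beta_n\to\beta_n^0$, for all $n$, along some path of regular points. Then every number $n+\beta_n^0$ is an exponent.
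\end{proposition}
\begin{proof}
The invariance properties follow by shifting and by reflecting the index.

The estimates that lead to \eqref{eq:Phi} are uniform for $(\lambda,\alpha,\beta)$ in a compact set, and they allow $\alpha_n=0$. We have
\[
-\frac{h_kh_{-k}}{k^2}=1+\frac{\beta_k-\beta_{-k}}k+O(k^{-2}),
\]
and the sequence $\beta_k-\beta_{-k}$ is periodic with mean zero. So the product of these factors over $k\geqslant L$ converges uniformly to a nonzero limit. Consequently,
\[
\Delta(\lambda,\alpha,\beta)=\lim_{n\to\infty}\frac{(-1)^nD_{-n,n}}{(n!)^2}
\]
exists locally uniformly and is an entire function. Its zeros in $\lambda$ are the exponents. In the same way, $D_{-n,n-1}$ and $D_{1-n,n}$ are $O((n!)^2/n)$, locally uniformly.

The system \eqref{eq:toda} gives $\delta h_n=\alpha_n-\alpha_{n-1}$ and $\delta\alpha_{n-1}=\alpha_{n-1}(h_n-h_{n-1})$. These equations say that
\[
\delta T_n=V_{n+1}T_n-T_nV_n,\qquad V_n=\begin{pmatrix}0&\alpha_{n-1}\\-1&h_{n-1}\end{pmatrix}.
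\]
By \eqref{eq:T}, $\delta D_{-n,n}=\alpha_nD_{-n,n-1}-\alpha_{-n-1}D_{1-n,n}$. Dividing by $(n!)^2$ and letting $n\to\infty$, we get $\delta\Delta=0$.

Under the last assumption of the proposition, continuity now gives $\Delta(\lambda,\alpha,\beta)=\Delta(\lambda,0,\beta^0)$. For $\alpha=0$ the determinant $D_{-n,n}$ is the product of its diagonal entries. Hence $\Delta(\lambda,0,\beta^0)$ vanishes at $\lambda=n+\beta_n^0$.
\end{proof}

\begin{theorem}\label{th:exp}
Let $\lambda$ and the Cauchy data of a solution of \eqref{eq:toda} at a regular point lie in a number field $F$. Suppose that, for every embedding $\sigma:F\to\C$, the number $\sigma\lambda$ is an exponent of the solution with Cauchy data $(\sigma\alpha,\sigma\beta)$. Then $\lambda$ is an integer, and it is a centre of the solution.

In particular, if the Cauchy data lie in $K$, then the only exponents in $K$ are the centres.
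\end{theorem}
\begin{proof}
Theorem~\ref{th:hill} gives $n_0\in\Z$ such that, for all $n$,
\[
\alpha_{n_0-1-n}=\alpha_{n_0+n},\qquad 2n_0+\beta_{n_0-n}+\beta_{n_0+n}=2\lambda .
\]
Averaging the second equation over a period gives $\lambda=n_0$, and \eqref{eq:centre} follows.
\end{proof}

The only property of an algebroid solution that we use is that, near $r=0$, each $\alpha_n$ is a convergent Laurent series in a root of $r$.

\begin{theorem}\label{th:alg}
Let $N\geqslant2$. An algebroid solution of \eqref{eq:toda} whose Cauchy data at some regular point lie in $K$ is trivial.
\end{theorem}
\begin{proof}
Let $e_n\in\Q$ be the order of $\alpha_n$ at $r=0$. As $r\to0$, we have $\delta\ln\alpha_n\to e_n$ and
\[
\alpha_{n+1}-2\alpha_n+\alpha_{n-1}=\delta^2\ln\alpha_n\to0 .
\]
By periodicity, all differences $\alpha_{n+1}-\alpha_n$ tend to zero. The product $\alpha_1\cdots\alpha_N$ is a constant multiple of $r^N$, so it also tends to zero. Hence $\alpha_n\to0$, and $e_n>0$.

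Since $\beta_{n+1}-\beta_n\to e_n-1$ and $\beta_1+\dots+\beta_N=0$, the $\beta_n$ have rational limits $\beta_n^0$. By Proposition~\ref{prop:exp}, the rational numbers $\lambda_n=n+\beta_n^0$ are exponents. By Theorem~\ref{th:exp}, they are integers and centres. They satisfy
\[
\lambda_{n+1}-\lambda_n=e_n>0,\qquad\lambda_{n+N}=\lambda_n+N,
\]
so they exhaust $\Z$. Thus every integer $l$ is a centre. Taking $n=0$ in \eqref{eq:centre} gives $\beta_l=0$ and $\alpha_{l-1}=\alpha_l$ for all $l$.
\end{proof}

\section{Painlev\'e Transcendents and Mathieu's Equation}\label{sec:appl}
For $a=0$, equation \eqref{eq:dp3} reads
\[
\left(\tau\frac{\md}{\md\tau}\right)^2\ln u=-8\varepsilon\tau u+\frac{b^2\tau^2}{u^2}.
\]
Put $N=3$, $r=\tau^{4/3}$, and
\begin{equation}\label{eq:dict}
\alpha_0=\alpha_{-1}=\frac92\varepsilon\tau u,\quad\alpha_1=\frac{9b^2\tau^2}{16u^2},\quad\beta_0=0,\quad\beta_1=-\beta_{-1}=\frac14\left(\frac{3\tau u'}u-1\right).
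\end{equation}
Since $\delta=\frac34\tau\,\md/\md\tau$, these functions solve \eqref{eq:toda}, and $0$ is a centre. The trivial solutions correspond to the algebraic solutions $8\varepsilon u^3=b^2\tau$.

We say that $u$ has \emph{branching exponent} $\rho$ if, along some path to $\tau=0$,
\[
\tau u\to0,\qquad\tau/u\to0,\qquad\tau u'/u\to1-4\rho .
\]
This covers the solutions with asymptotics $c\tau^{1-4\rho}$, $0<\mathrm{Re}\,\rho<1/2$, described in \cite{KV04,KV23}.

\begin{theorem}\label{th:dp3}
Let $u$ be a non-algebraic solution of \eqref{eq:dp3} with $a=0$. Let $\tau_0\neq0$ be neither a zero nor a pole of $u$, and suppose that
\begin{equation}\label{eq:data}
\tau_0u(\tau_0),\qquad\frac{b^2\tau_0^2}{(u(\tau_0))^2},\qquad\frac{\tau_0u'(\tau_0)}{u(\tau_0)}
\end{equation}
belong to $K$. This holds, for example, if $b^2,\tau_0,u(\tau_0),u'(\tau_0)\in K$. Then:
\begin{enumerate}
\item[\rm(i)] $u$ is not algebroid;
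\item[\rm(ii)] if $u$ has branching exponent $\rho\notin\frac12+\Z$, then $\rho^2\notin K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:dict} and \eqref{eq:data}, the Cauchy data of the corresponding solution of \eqref{eq:toda} lie in $K$. So (i) follows from Theorem~\ref{th:alg}.

For (ii), note that $\beta_1\to\frac12-3\rho$. By Proposition~\ref{prop:exp}, both $\lambda=\frac32-3\rho$ and $3-\lambda=\frac32+3\rho$ are exponents. Suppose that $\rho^2\in K$, and let $F=K(\rho)$. Up to complex conjugation, every embedding of $F$ fixes $K$ and sends $\rho$ to $\pm\rho$. Theorem~\ref{th:exp} therefore applies, and $\lambda$ is an integer and a centre.

Since $0$ is also a centre, the sequences $\alpha$ and $\beta$ have period $2\lambda$. The assumption on $\rho$ means that $3\nmid\lambda$. As the sequences also have period $3$, they are constant in $n$. Thus $u$ is algebraic, a contradiction.
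\end{proof}

\begin{corollary}\label{cor:H}
Let $H$ be the solution of \eqref{eq:H} that is holomorphic at the origin, where $H(0)$ is any nonzero complex number with $H(0)^3\neq1$. There is no $r\neq0$ such that $H(r)\neq0$ and $r,H(r),H'(r)\in K$.
\end{corollary}
\begin{proof}
The functions $\alpha_0=\alpha_{-1}=-rH$, $\alpha_1=-r/H^2$, $\beta_0=0$, $\beta_{\pm1}=\pm rH'/H$ form a nontrivial algebroid solution of \eqref{eq:toda}. Apply Theorem~\ref{th:alg}.
\end{proof}

For $N=2$, the system \eqref{eq:toda} is the third Painlev\'e equation of type $D_8$. A solution with a centre is then trivial. So a nontrivial solution with Cauchy data in $K$ has no exponent in $K$ at all, and this includes the solutions with logarithmic asymptotics.

The best-known logarithmic solution describes the scaling limit of the spin correlations of the two-dimensional Ising model \cite{WMTB,MTW}. It solves
\[
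\eta''=\frac{(\eta')^2}\eta-\frac{\eta'}t+\eta^3-\frac1\eta,
\]
and it satisfies $\eta\sim-t\ln t$ and $t\eta'/\eta\to1$ as $t\to+0$.

\begin{corollary}\label{cor:ising}
For rational $t>0$, at least one of the numbers $\eta(t)$ and $\eta'(t)$ is irrational.
\end{corollary}
\begin{proof}
The function $\eta$ is positive and regular for $t>0$ \cite{MTW}. Put $r=t^2$ and
\[
\alpha_0=-\frac{t^2\eta^2}4,\qquad\alpha_1=-\frac{t^2}{4\eta^2},\qquad\beta_1=-\beta_0=\frac{t\eta'}{2\eta}.
\]
This is a solution of \eqref{eq:toda} with $N=2$. As $t\to+0$, we have $\alpha_n\to0$ and $\beta_1\to1/2$. Hence $3/2$ is an exponent. It is not an integer, so by Theorem~\ref{th:exp} the Cauchy data are never all rational.
\end{proof}

\begin{corollary}\label{cor:mathieu}
Let $\mu,q^2\in K$ and $q\neq0$. Suppose that Mathieu's equation $y''+(\mu-2q\cos2z)y=0$ has a nonzero solution with $y(z+\pi)=\me^{\pi\mi\nu}y(z)$. Then $\nu^2\notin K$.
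\end{corollary}
\begin{proof}
Write $y=\sum c_n\me^{\mi(\nu+2n)z}$ and $\psi_n=(-q/4)^nc_n$. Then $\psi$ satisfies the recurrence of Remark~\ref{rem:hill}, with
\[
h_n=(n+\nu/2)^2-\mu/4,\qquad\alpha_n=q^2/16 .
\]
So the Hill determinant vanishes. The solution $y(-z)$ shows that it also vanishes when $\nu$ is replaced by $-\nu$. If $\nu^2\in K$, then condition (a) of Theorem~\ref{th:hill} holds for $F=K(\nu)$. This is impossible, because $d=2$ is even.
\end{proof}

\begin{remark}\label{rem:limits}
The restriction to $K$ enters at one place only: Lemma~\ref{lem:rat} requires exponential growth under \emph{every} embedding. For algebraic Cauchy data of higher degree, Theorem~\ref{th:exp} shows only that, unless $\lambda$ is a centre, some conjugate solution fails to have the conjugate exponent. We expect the following stronger statement, which our method does not reach.\hfill$\blacksquare$
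\end{remark}
\begin{conjecture}
If the Cauchy data of a solution of \eqref{eq:toda} at a regular point are algebraic, then every exponent that is not a centre is transcendental.
\end{conjecture}

\appendix
\section{Appendix: The Taylor Coefficients of $H(r)$}\label{app}
Following \cite{KV23}, write $H(r)=-a_0+\sum_{n\geqslant1}a_nr^n$ and $e_n=\frac n2-\frac14-\frac34(-1)^n$. It is shown in Section~2.2 of \cite{KV23} (Propositions 2.2 and 2.3, and the proof of Proposition 2.5) that
\begin{equation}\label{eq:Q}
(-1)^{n-1}a_n=(a_0^3+1)\,a_0^{-e_n}Q_n(a_0^3),\qquad n\geqslant1,
\end{equation}
where the polynomial $Q_n$ has degree $\lfloor\frac{n-1}2\rfloor$ and leading coefficient $(n+1)/2^n$. Moreover, $(n!)^2Q_n\in\Z[x]$ and $(n!)^2Q_n(-1)=\pm3^{n-1}$.

Let $\nu_3$ denote the $3$-adic valuation. The next theorem is Conjecture~2.1 of \cite{KV23}, apart from the assertion that $Q_n$ is irreducible.

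\begin{theorem}
All coefficients of $Q_n$ are positive, and the content of $(n!)^2Q_n$ equals $3^{\nu_3(n+1)+2\nu_3(n!)}$.
\end{theorem}
\begin{proof}
\textbf{(1) Positivity.} Let $G=\int_0^rH\,\md r$ and $\omega=\delta H/H$. Equation \eqref{eq:H} reads $\delta\omega=rH-r/H^2$. It follows that
\[
\omega^2-\omega-r/H^2-2rH+3G
\]
has zero derivative. This function vanishes at $r=0$, so it vanishes identically. Hence $r^2H''=3H(rH-G)$. For $A_0=a_0$ and $A_n=(-1)^{n-1}a_n$, this gives
\[
n(n-1)A_n=3\sum_{j=1}^{n-1}\frac j{j+1}A_jA_{n-1-j},\qquad A_1=\frac{a_0^3+1}{a_0}.
\]
By induction, the coefficients of $Q_n$ are nonnegative. For $n\geqslant3$ we have $e_n=e_{n-2}+1$, so the term $j=1$ contributes a positive multiple of $(x+1)Q_{n-2}(x)$ to $Q_n(x)$. Since $Q_1=1$ and $Q_2=3/4$, all the coefficients are positive.

\textbf{(2) Content.} The value at $-1$ shows that the content is a power of $3$. The leading coefficient shows that the exponent of this power is at most $\nu_3(n+1)+2\nu_3(n!)$. By \eqref{eq:Q} and Gauss's lemma, it remains to prove that $a_n/(n+1)$ lies in the ring $\mathcal R=\Z_{(3)}[a_0^{\pm1}]$.

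We use the factorization method of \cite{UT}. Consider finite sums $\sum_kg_k\Lambda^k$, where $\Lambda$ is the shift $j\to j+1$ and the coefficients $g_k$ are $3$-periodic sequences. The element $\Lambda^3$ is central. Let $\Omega$ be the $3$-periodic sequence with $(\Omega_{-1},\Omega_0,\Omega_1)=(-1/a_0,\,1,\,-a_0)$. In formal power series in $x$ and $y$, the equation
\[
m_-\,\me^{x\Lambda}\,\Omega\,\me^{y\Lambda^{-1}}=m_+,\qquad m_-=1+\mu\Lambda^{-1}+\cdots,\qquad m_+=\phi+O(\Lambda),
\]
has a unique solution. It is found order by order, and the only divisions required are by the entries of $\Omega$. By homogeneity, $\phi_j$ and $\mu_j/y$ are power series in $xy$.

Differentiate the equation in $x$, multiply by $m_+^{-1}$ on the right, and take the coefficient of $\Lambda^0$. Then do the same with $y$ and the coefficient of $\Lambda^{-1}$. The results are
\[
\partial_x\ln\phi_j=\mu_j-\mu_{j+1},\qquad\partial_y\mu_j=-\phi_j/\phi_{j-1}.
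\]
Thus $\partial_x\partial_y\ln\phi_j=\phi_{j+1}/\phi_j-\phi_j/\phi_{j-1}$. This system has a unique solution in power series in $xy$ with initial values $\Omega_j$. That solution is $\phi_0=1$, $\phi_{\pm1}=H(-xy)^{\pm1}$. Consequently,
\[
\mu_1=a_0y-y\sum_{n\geqslant1}\frac{a_n}{n+1}(-xy)^n .
\]

The Artin--Hasse series $\mathcal E(z)=\exp\sum_{k\geqslant0}z^{3^k}/3^k$ has coefficients in $\Z_{(3)}$, and $\me^z/\mathcal E(z)$ is a power series in $z^3$. Replacing both exponentials by $\mathcal E$ therefore multiplies $m_-$ and $m_+$ by central power series in $\Lambda^{-3}$ and $\Lambda^3$, respectively, each with constant term $1$. This does not change $\mu$. The new factorization problem is defined over $\mathcal R$, so the coefficients of $\mu_1$ lie in $\mathcal R$.
\end{proof}

\end{document}
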